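# The MacDowell–Specker theorem fails for Σₙ-collection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris and Kirby proved that, for n ≥ 2, every countable model of BΣₙ has a proper Σₙ-elementary end extension. Whether countability can be dropped has been open since Clote's work in the 1980s. We show in ZFC that it cannot. Every completion of BΣₙ + ¬IΣₙ has counterexamples of every uncountable cardinality and of every uncountable cofinality. Likewise, every completion of BΣ₁ + exp + ¬IΣ₁ has models with no proper end extension satisfying IΔ₀. We also characterize the models that do have such extensions, and extend Sun's answer to the Kaufmann–Clote question to all of them.

## 1. Introduction

MacDowell and Specker [11] proved that every model of PA, of any cardinality, has a proper elementary end extension. To state the corresponding question for fragments, call M ⊨ IΔ₀ **n-extendible** if

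- n ≥ 2 and M has a proper Σₙ-elementary end extension, or
- n = 1 and M has a proper end extension satisfying IΔ₀.

### Previous results

- Every n-extendible model satisfies BΣₙ. For n ≥ 2, every *countable* model of BΣₙ is n-extendible (Paris–Kirby [12]).
- Every *countable* model of BΣ₁ + exp is 1-extendible (Wilkie–Paris [18]).
- Every model of IΣₙ is n-extendible (Clote [2] for n ≥ 2; see [4, 6] for n = 1).
- For n ≥ 2, every *countable* model of BΣₙ has a proper Σₙ-elementary end extension satisfying BΣₙ₋₁. Moreover, a *countable* M satisfies IΣₙ if and only if it has a proper Σₙ-elementary end extension K ⊨ M-IΣₙ₋₁ (Sun [17]). Here M-IΣₙ₋₁ is induction up to elements of M for Σₙ₋₁ formulas with parameters in K.

Clote [2] set out to remove countability from the Paris–Kirby theorem, but his argument requires IΣₙ. Whether BΣₙ suffices is known as Clote's problem. A partial solution appears in [3], and Kossak's survey [10] records the problem as open.

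### New results

We solve Clote's problem negatively, together with its analogue for n = 1.

**Theorem 1.** *Let n ≥ 1, let M ⊨ BΣₙ + exp + ¬IΣₙ, and let κ be an uncountable regular cardinal. Then M has an elementary extension of cofinality κ and cardinality |M| + κ that is not n-extendible. For n ≥ 2, this model does not even have a proper Σₙ₋₁-elementary end extension satisfying IΣₙ₋₂.*

The theories BΣₙ + exp + ¬IΣₙ are consistent [8, 12]. So there is, for example, a model of BΣ₂ of cardinality ℵ₁ with no proper Σ₁-elementary end extension.

The obstruction is a tree without a branch, and it is the only obstruction.

**Theorem 2.** *Let n ≥ 1 and let M ⊨ IΔ₀ + exp have any cardinality. The following are equivalent.*

*(a) M is n-extendible.*

*(b) M ⊨ BΣₙ, and every infinite Δₙ-definable binary tree in M has a branch, not necessarily definable.*

*(c) M expands to a model of* WKL₀\* *containing all the Σₙ₋₁-definable sets.*

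*For n ≥ 2, these are also equivalent to:*

*(d) M has a proper Σₙ-elementary end extension satisfying BΣₙ₋₁.*

This gives a complete classification by theory, cofinality and cardinality.

**Theorem 3.** *Let n ≥ 1, let Θ be a completion of IΔ₀ + exp, and let κ ≤ λ be infinite cardinals with κ regular. All models of Θ of cofinality κ and cardinality λ are n-extendible if and only if*

- *Θ ⊢ BΣₙ, when κ = ω;*
- *Θ ⊢ IΣₙ, when κ > ω.*

Thus Clote's theorem is optimal: the MacDowell–Specker property characterizes induction. Finally, Sun's characterization of IΣₙ holds in every cardinality.

**Theorem 4.** *Let n ≥ 2. A model M ⊨ IΔ₀ + exp satisfies IΣₙ if and only if it has a proper Σₙ-elementary end extension K ⊨ M-IΣₙ₋₁. One can require K ⊨ BΣₙ₋₁ as well.*

We do not settle the Wilkie–Paris problem, which concerns countable models of BΣ₁ without exp.

Theorem 1 is proved in three steps. Section 3 shows that end extensions supply branches, and uses the isomorphism theorem of [7] to find a tree with no definable branch. Section 4 eliminates all undefinable branches. This strategy follows the work of Kaufmann and Enayat on models of set theory without end extensions (see [5]). Section 5 transfers the resulting example to all uncountable cofinalities. Section 6 proves Theorems 2–4.

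## 2. Preliminaries

"Definable" always allows parameters. We use the following standard facts [8], for n ≥ 1.

- IΣₙ ⊢ BΣₙ, BΣₙ ⊢ IΣₙ₋₁, and IΣ₁ ⊢ exp.
- Under BΣₙ, the classes Σₙ and Πₙ are closed under bounded quantification.
- Under IΣₙ, bounded Σₙ- and Πₙ-definable sets are coded. Induction then holds for the closure of Σₙ under Boolean operations and bounded quantifiers.

A binary string σ is coded by the number with binary expansion 1σ. Its length |σ| and the initial segment relation ⊑ have Δ₀ definitions. Strings of length m have codes below 2^(m+1).

A **tree** in M is a set of strings of M closed under initial segments. It is **infinite** if it contains strings of every length in M. A **chain** is a tree, possibly empty, that is linearly ordered by ⊑. A **branch** is an infinite chain, and a branch *of T* is one contained in T. Branches are maximal chains, and they need not be definable. We identify a branch with the subset of M whose characteristic function it describes.

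For W ⊆ M, put W_k = {x : ⟨k,x⟩ ∈ W}. Let Δₙ(M) be the family of Δₙ-definable sets. Let A_k be the universal Σ_k set, with A₀ = ∅. Every Σ_k set is Δ⁰₁ in A_k, and every Σ_{k+1} set is Σ⁰₁ in A_k.

The theory RCA₀\* consists of the basic axioms, exp, Δ⁰₁-comprehension and Δ⁰₁-induction. It proves BΣ⁰₁. Adding weak König's lemma gives WKL₀\* [16]. If M ⊨ BΣₙ + exp, then (M, Δₙ(M)) ⊨ RCA₀\*.

We use two results of Fiori-Carones, Kołodziejczyk, Wong and Yokoyama.

**Fact 2.1** ([7, Section 3]). Let (M,𝒳) ⊨ RCA₀\* and A ∈ 𝒳. There is an infinite tree T, which is Δ⁰₁ in A, such that every branch W of T satisfies W₀ = A and (M, {W_k : k ∈ M}) ⊨ WKL₀\*. Here M need not be countable, and W need not belong to 𝒳.

**Fact 2.2** ([7, Theorem 2.1]). Let (M,𝒳) and (M,𝒴) be countable models of WKL₀\* with (M, 𝒳∩𝒴) ⊨ ¬IΣ⁰₁. For every finite tuple c̄ in M, some isomorphism from (M,𝒳) onto (M,𝒴) fixes c̄.

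## 3. End extensions and branches

**Lemma 3.1.** *Let K be a proper end extension of M ⊨ IΔ₀ + exp. Suppose that either n = 1 and K ⊨ IΔ₀, or n ≥ 2, K ⊨ IΣₙ₋₂ and the extension is Σₙ₋₁-elementary. Then every infinite Πₙ-definable tree T in M has a branch.*

*Proof.* Write T = {ρ : ∀y ∃z θ(ρ,y,z)}. If n ≥ 2, take θ ∈ Πₙ₋₂. If n = 1, take θ ∈ Δ₀, with z a dummy variable. Fix d ∈ K∖M. For ρ, y ∈ M we have

$$M\models\exists z\,\theta(\rho,y,z)\iff K\models\exists z<d\ \theta(\rho,y,z).\tag{1}$$

Since T is infinite, every m ∈ M satisfies in K the formula

$$\exists\sigma<d\ \bigl(|\sigma|=m\ \wedge\ \forall\rho\sqsubseteq\sigma\ \forall y<m\ \exists z<d\ \theta(\rho,y,z)\bigr).$$

K has induction for this formula, so it holds of some m ∈ K∖M. Let σ be a witness. The initial segments of σ whose lengths lie in M belong to M, because M ⊨ exp. By (1) they belong to T, so they form a branch of T. ∎

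For n ≥ 2, the theory IΣₙ₋₂ is Πₙ-axiomatizable. Hence Lemma 3.1 applies to every proper Σₙ-elementary end extension of a model of BΣₙ.

The next lemma is essentially the failure of the low basis theorem established in [7]. We include the short derivation.

**Lemma 3.2.** *Every countable M ⊨ BΣₙ + exp + ¬IΣₙ has an infinite Δₙ-definable tree with no definable branch.*

*Proof.* Apply Fact 2.1 to (M, Δₙ(M)) and A = Aₙ₋₁ to get a tree T. Suppose that T has a branch W definable from c̄, and put 𝒳 = {W_k : k ∈ M}.

Then (M,𝒳) ⊨ WKL₀\* and A ∈ 𝒳. So T ∈ 𝒳, and T has a branch V ∈ 𝒳. Put 𝒴 = {V_k : k ∈ M}. Again (M,𝒴) ⊨ WKL₀\* and A ∈ 𝒴. The set {k : k ∉ V_k} lies in 𝒳∖𝒴, so 𝒳 ≠ 𝒴.

Since IΣₙ fails in M, Σ⁰₁-induction fails with parameter A. Fact 2.2 gives an automorphism h of M that fixes c̄ and carries 𝒳 onto 𝒴. As h fixes c̄, we have h[W] = W, and therefore h[W_k] = W_{h(k)} for all k. So h carries 𝒳 onto itself, a contradiction. ∎

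## 4. Eliminating undefinable branches

**Proposition 4.1.** *Every countable model of IΔ₀ + exp has an elementary extension of cardinality ℵ₁ in which every branch is definable.*

This statement is not new. It follows from the work of Rubin and Shelah on trees without undefinable branches; see [14] and the appendix of [5]. For models of PA, see also [9, 13]. We give a direct proof that uses neither ◇ nor an absoluteness argument.

Call an elementary extension N of M **tame** if, for every chain Y definable in N, the set Y ∩ M is contained in a chain definable in M. Tameness is transitive. The union of an elementary chain of tame extensions of M is tame over M.

Fix a countable recursively saturated M ⊨ IΔ₀ + exp. A **scheme** is a recursive set p of formulas φ(x̄,ȳ) that mentions only finitely many parameters from M. The finite tuple x̄ is fixed, while ȳ may vary with φ.

A **realization** of p is a tuple c̄ in an elementary extension of M such that φ(c̄,m̄) holds for all φ ∈ p and all m̄ in M. A scheme is **consistent** if it has a realization. Let p_k(x̄,ȳ) be the conjunction of k copies of each of the first k members of p, where each copy has its own variables ȳ.

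**Lemma 4.2.** *Let p be a consistent scheme. Let χ(u,x̄) be a formula over M such that χ(u,c̄) defines a chain for every realization c̄ of p. Then for some realization c̄, the set {σ ∈ M : χ(σ,c̄)} is contained in a chain definable in M.*

*Proof.* Call these sets *traces*. Each trace is a chain in M. Suppose that the conclusion fails. Then no trace is definable, and no trace has an upper bound, meaning a string of M that extends all its members. Call a string *possible* if it lies in some trace. The empty string is possible.

*Claim. Every possible string σ has two incomparable possible extensions.*

Suppose not. Then the union of any two traces containing σ is a chain. If two such traces differed, a member of one lying outside the other would be an upper bound for the other. So exactly one trace B contains σ. By compactness, B is the increasing union of the definable sets

$$Z_k=\{\rho : M\models\exists\bar y\,\forall\bar x\,(p_k(\bar x,\bar y)\wedge\chi(\sigma,\bar x)\to\chi(\rho,\bar x))\},\qquad k\in\omega .$$

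The downward closure of Z_k is a definable subset of B, so it omits some member of B. That member is an upper bound for Z_k. By recursive saturation, a single string bounds every Z_k, and hence bounds B. This contradiction proves the claim.

Let σ₀ be the empty string. Given a possible σ_j, choose incomparable possible extensions σ_{j+1} and ρ_j, and a trace B_j containing ρ_j. For i < j we have σ_{i+1} ∈ B_j∖B_i. So every member of B_i ∩ B_j is an initial segment of σ_{i+1}.

It follows that a string which is not an initial segment of σ_k lies in at most one of B₀, …, B_k. Any k such strings are therefore all avoided by one of these k+1 traces. Hence v = σ_k satisfies, in M, the formula

$$\forall\bar y\ \forall u_1\dots u_k\ \exists\bar x\ \Bigl(p_k(\bar x,\bar y)\wedge\bigwedge_{i=1}^k(\chi(u_i,\bar x)\to u_i\sqsubseteq v)\Bigr).$$

These formulas get stronger as k grows. By recursive saturation, one string τ ∈ M satisfies all of them. By compactness, the scheme p ∪ {χ(y,x̄) → y ⊑ τ} has a realization. Its trace is bounded by τ, a contradiction. ∎

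**Lemma 4.3.** *M has a countable, recursively saturated, tame elementary extension containing an element above all of M.*

*Proof.* Build an increasing ω-sequence of consistent schemes in the variables x₀, x₁, …, starting from {x₀ > y}. Carry out each of the following countably many tasks at some stage, adding dummy variables when needed.

1. Given a recursive set q(v,x̄) of formulas with finitely many parameters from M, take a new variable x_j. Add q(x_j,x̄) if the result is consistent.
2. Given a formula χ(u,x̄) over M, add either "χ(·,x̄) defines a chain" or its negation, preserving consistency. In the first case, use Lemma 4.2 to add also χ(y,x̄) → ζ(y), where ζ defines a chain in M.

By compactness, a sequence (c_j) in some elementary extension realizes all these schemes. Let N = {c_j : j ∈ ω}.

If q is as in task 1 and q(v,c̄) is finitely satisfiable, then q was added when it was considered. Hence N contains M, is an elementary substructure by the Tarski–Vaught test, and is recursively saturated. Task 2 makes N tame, and c₀ lies above M. ∎

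*Proof of Proposition 4.1.* Start with a countable recursively saturated elementary extension N₀ of the given model. Iterate Lemma 4.3 to form a continuous elementary chain (N_α : α < ω₁); recursive saturation is preserved at limits. The union N has cardinality ℵ₁ and is tame over each N_α. Each N_α is bounded in N.

Let X be a branch in N, viewed as a set of strings. Choose δ < ω₁ with (N_δ, X ∩ N_δ) ≺ (N, X). Then X ∩ N_δ is a branch in N_δ.

Take σ ∈ X of length above N_δ. Tameness, applied to the chain of initial segments of σ, shows that X ∩ N_δ is contained in a chain definable in N_δ. Being a maximal chain, X ∩ N_δ equals that chain. By elementarity, the same formula defines X in N. ∎

## 5. Proof of Theorem 1

The next proposition turns one branchless example into examples of every uncountable cofinality.

**Proposition 5.1.** *Let N ⊨ IΔ₀ + exp, and let T be a tree, definable in N from ā, that has no branch. Let M ≡ N, and let κ be an uncountable regular cardinal. Then there are M′ ≻ M and ā′ in M′ such that:*

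- *M′ has cofinality κ and cardinality |M| + κ;*
- *(M′,ā′) ≡ (N,ā);*
- *the corresponding tree in M′ has no branch.*

*Proof.* Expand N to a structure N⁺ in a countable language with constants for ā and Skolem functions. Add further constants for the elements of M, and constants c_α for α < κ.

For finite r, s ⊆ κ, let c_r list the constants indexed by r in increasing order of index. Write r < s if every member of r is below every member of s. In what follows, t and t′ range over terms that may contain constants from M, but contain no c_α other than those displayed.

Let Γ consist of Th(N⁺), the elementary diagram of M, and the sentences

$$t(c_r)<c_\alpha\qquad\text{for } r<\{\alpha\},\tag{2}$$

$$\neg\bigl(t(c_r,c_s)\in T\ \wedge\ |t(c_r,c_s)|=c_{\min s}\ \wedge\ t(c_r,c_s)\sqsubseteq t'(c_r,c_{s'})\bigr)\tag{3}$$

for r < s < s′ with s nonempty.

**Γ is consistent.** Consider a finite subset of Γ. Since M ≡ N, we can interpret its constants from M in N so that its part of the elementary diagram holds.

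Let 𝒰 be an ultrafilter on the set N containing every final segment. Write (𝒰x)φ for {x : N⁺ ⊨ φ} ∈ 𝒰, and write (𝒰x̄) for (𝒰x₁)…(𝒰x_k). These quantifiers commute with Boolean connectives, and vacuous ones can be dropped. So it suffices to show that each sentence (2) or (3) becomes true when its constants c_α are replaced by 𝒰-quantified variables, with smaller indices quantified first. Any finite conjunction of these sentences then holds for some tuple in N.

For (2) this is clear. If it fails for (3), there is b̄ in N such that

$$(\mathcal U\bar x)(\mathcal U\bar y)\ \bigl[t(\bar b,\bar x)\in T\ \wedge\ |t(\bar b,\bar x)|=x_1\ \wedge\ t(\bar b,\bar x)\sqsubseteq t'(\bar b,\bar y)\bigr].$$

Consider the set {σ ∈ T : (𝒰ȳ) σ ⊑ t′(b̄,ȳ)}. It is closed under initial segments, and any two of its members have a common extension. So it is a chain. By the last display, it has members of unbounded length. It is therefore a branch of T, a contradiction.

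**The model.** Take the Skolem hull of the constants in a model of Γ, and let M′ be its arithmetical reduct. Then M′ ≻ M and |M′| = |M| + κ. By (2), the sequence (c_α) is strictly increasing and cofinal, so M′ has cofinality κ.

Suppose that T has a branch in M′. Let σ_α be its member of length c_α. Write σ_α = t_α(c_{u_α}), where u_α ⊆ κ is finite and contains α. By Fodor's lemma, there are γ < κ and an unbounded E ⊆ κ∖γ such that u_α ∩ α ⊆ γ for all α ∈ E. Choose α < β in E with u_α ⊆ β, and put

$$r=(u_\alpha\cup u_\beta)\cap\gamma,\qquad s=u_\alpha\setminus\alpha,\qquad s'=u_\beta\setminus\beta .$$

Then r < s < s′ and min s = α. After adding dummy variables, σ_α = t(c_r,c_s) and σ_β = t′(c_r,c_{s′}) for suitable terms t, t′. Since σ_α ∈ T, |σ_α| = c_α and σ_α ⊑ σ_β, this contradicts (3). ∎

*Proof of Theorem 1.* Take a countable M₀ ≺ M, a tree T in M₀ as in Lemma 3.2, and N ≻ M₀ as in Proposition 4.1.

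For each formula φ(x,z̄), the assertion that no choice of z̄ makes φ define a branch of T is first-order. So T has no definable branch in N, and hence has no branch in N at all.

Apply Proposition 5.1, with ā containing the parameters of both a Σₙ and a Πₙ definition of T. We obtain M′ ≻ M, of the required cofinality and cardinality, with an infinite Δₙ-definable tree that has no branch. Lemma 3.1 and the remark following it complete the proof. ∎

## 6. Constructing end extensions

In Theorem 2, (a) ⇒ (b) follows from the Paris–Kirby theorem and Lemma 3.1. The implication (b) ⇒ (c) is Fact 2.1 applied to Aₙ₋₁. For (c) ⇒ (b), note that BΣ⁰₁ gives BΣₙ and that the expansion contains Δₙ(M) by comprehension. Clearly (d) ⇒ (a).

It remains to construct the extensions. **In §§6.1 and 6.2 we assume (b).**

### 6.1. The case n = 1

This is a form of the arithmetized completeness argument of Enayat and Wong [6]. We work with syntax coded in M.

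*Terms* are closed terms built from a constant d and a constant ȧ for each a ∈ M. They use +, ·, and a function symbol μ_θ for each Δ₀ formula θ(y,z̄) in the sense of M. *Sentences* are obtained by substituting terms for the free variables of such formulas. We treat ∀ as ¬∃¬.

For m ∈ M, the *m-interpretation* reads ȧ as a and d as m. It reads μ_θ(x,z̄) as the least y < x satisfying θ(y,z̄), or as 0 if there is none. Values of terms and truth values of sentences are elementary recursive functions of m and their codes, so they are available in IΔ₀ + exp.

Consider the following rules for accepting sentences.

1. Acceptance respects the Boolean connectives.
2. If r < s and θ(r,t̄) are accepted, so is ∃y<s θ(y,t̄). If the latter is accepted, then the former two are accepted for r = μ_θ(s,t̄).
3. All substitution instances of the equality axioms for +, ·, < are accepted. So are those of the axioms of IΔ₀, written as Δ₀ formulas with free variables.
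4. The atomic diagram of M and all sentences ȧ < d are accepted.
5. If t < ȧ is accepted, then t = ḃ is accepted for some b < a.

Each instance of a rule mentions an M-finite list of sentences. Code instances so that each code exceeds the codes of these sentences and the elements of M named in them.

Let T consist of the strings σ such that accepting {e : σ(e) = 1} violates no instance with code below |σ|. This is a Δ₁ tree. Truth in the m-interpretation gives a member of length m, so T is infinite. By (b), it has a branch, and the branch obeys all the rules.

Let K be the set of terms modulo accepted equality. By rules 1–3 and external induction, a standard Δ₀ formula holds of given terms in K exactly when the corresponding sentence is accepted. So K ⊨ IΔ₀. By rules 4 and 5, the map a ↦ ȧ embeds M as a proper initial segment of K. This proves (a). ∎

### 6.2. The case n ≥ 2

We prove (d). We also show that if M ⊨ IΣₙ, then the extension can be made to satisfy M-IΣₙ₋₁.

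The use of weak König's lemma to obtain collection in an ultrapower is due to Sun [17]. We replace his enumeration of countably many requirements by a single branch.

**Step 1: a low coded model of WKL₀.** This is the Jockusch–Soare low basis argument (compare [8, §I.3]). Apply Fact 2.1 to (M, Δₙ₋₁(M)) and Aₙ₋₂ to get a tree T.

Use Kleene's normal form to fix an elementary recursive relation H(e,σ), preserved under extending σ, with the following property. For every branch W, each set that is Σ⁰₁ in W reduces by an elementary recursive function to

$$J(W)=\{e:\exists m\ H(e,W{\restriction}m)\}.$$

For a string ρ, let T_ρ be the tree of those σ ∈ T such that ¬H(e,σ) whenever e < |ρ| and ρ(e) = 1.

The statement "T_ρ is infinite" is Πₙ₋₁. By IΣₙ₋₁, for each m there is a lexicographically greatest ρ_m of length m with T_{ρ_m} infinite. Appending zeros does not change T_ρ, and truncating ρ can only enlarge it. So ρ_m ⊑ ρ_{m′} for m ≤ m′. The map m ↦ ρ_m is Δₙ-definable.

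By (b), the infinite Δₙ tree {σ : σ ∈ T_{ρ_{|σ|}}} has a branch W. This W is a branch of every T_{ρ_m}. If ρ_{e+1}(e) = 1, then e ∉ J(W). If ρ_{e+1}(e) = 0, then T_{ρ_e⌢1} is not infinite, so W leaves it and e ∈ J(W). Thus J(W) is Δₙ-definable, and

$$\text{every relation that is }\Sigma^0_1\text{ in }W\text{ is }\Delta_n\text{-definable in }M.\tag{4}$$

Put 𝒴 = {W_k : k ∈ M}. By Fact 2.1, (M,𝒴) ⊨ WKL₀\*, and 𝒴 contains all Σₙ₋₂-definable sets. By (4), bounded parts of its Σ⁰₁ sets are coded. So it satisfies IΣ⁰₁, and hence WKL₀.

**Step 2: selection.** For every Δ⁰₀ formula θ(u,y,z) over (M,𝒴), there is a total function P ∈ 𝒴 with P(u,a) ≤ a and

$$\forall u,a,z\ \bigl[\theta(u,P(u,a),z)\to\forall y\le a\ \exists z'\le z\ \theta(u,y,z')\bigr].\tag{5}$$

To see this, let w_s(u,y) be the least z < s with θ(u,y,z), or s if there is none. Consider the finite sequences π such that, for every ⟨u,a⟩ < |π|, the value π(⟨u,a⟩) is some y ≤ a maximizing w_{|π|}(u,y).

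Since w_{s′} = min(w_s, s′) for s′ ≤ s, these sequences form a tree. It is infinite and bounded, so it has a path P ∈ 𝒴 by [15, Lemma IV.1.4]. Taking s above both z and ⟨u,a⟩ verifies (5).

It follows that every Σ⁰₁ partial function f over (M,𝒴) with values at most a extends to a total function in 𝒴 with values at most a. Indeed, let θ(u,y,z) say that z bounds a witness to f(u) = y′ for some y′ ≤ a other than y. Then (5) forces P(u,a) = f(u) whenever f(u) is defined.

**Step 3: a filter.** We find a decreasing family (C_m : m ∈ M) of nonempty sets, with all members of C_m greater than m, such that

$$\text{every bounded total function in }\mathcal Y\text{ is constant on some }C_m.\tag{6}$$

*First construction.* The tree

$$\{\sigma:\exists x>|\sigma|\ \forall k<|\sigma|\ (x\in W_k\leftrightarrow\sigma(k)=1)\}$$

is infinite, and it is Δₙ by (4). Let U be a branch, and put

$$C_m=\{x>m:\forall k<m\ (x\in W_k\leftrightarrow k\in U)\}.$$

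Let g ∈ 𝒴 be bounded by a. Each fibre g⁻¹(j), for j ≤ a, equals some W_k. By (4) and BΣₙ, suitable indices k can all be found below one m. Then g is constant on C_m.

*Second construction, when M ⊨ IΣₙ.* Let (V_e) be the usual enumeration of the sets that are Σ⁰₁ in W. For a string η, put

$$V_\eta=\bigcap\{V_e:e<|\eta|,\ \eta(e)=1\}.$$

By collection, V_η is uniformly Σ⁰₁ in W. So "V_η is unbounded" is Πₙ by (4). Using IΣₙ, let η_m be the lexicographically greatest string of length m with V_{η_m} unbounded. As in Step 1, these strings extend one another. Put C_m = {x ∈ V_{η_m} : x > m}.

If η_{e+1}(e) = 0, then V_e ∩ V_{η_e} is bounded. Hence

$$V_e\text{ contains some }C_m\iff\eta_{e+1}(e)=1.\tag{7}$$

Let g ∈ 𝒴 be bounded by a. Write g⁻¹(j) = V_{e(j)} with e(·) elementary recursive, and take m above every e(j) with j ≤ a. By (4) and BΣₙ, one of the sets V_{e(j)} ∩ V_{η_m} is unbounded. For that j we have η_m(e(j)) = 1, so g is constant on C_m. Thus (6) holds again.

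**Step 4: the ultrapower.** Say that a property holds *almost everywhere* (a.e.) if it holds on some C_m. Let K consist of the Σ⁰₁ partial functions over (M,𝒴) that are defined a.e., modulo equality a.e. Interpret + and · pointwise. Interpret <, and membership in each Y ∈ 𝒴, by truth a.e. Identify M with the constant functions.

By Step 2 and (6), any such function that is a.e. bounded by an element of M is a.e. constant. So K end extends M, and the identity function shows that the extension is proper.

In particular, each Δ⁰₀ statement about f₁(x), …, f_k(x) is a.e. true or a.e. false, since its truth value is a bounded Σ⁰₁ partial function of x. Least witnesses for Δ⁰₀ formulas are also given by Σ⁰₁ partial functions. The usual induction therefore gives, for every Σ⁰₁ formula φ,

$$(K,\mathcal Y)\models\varphi([f_1],\dots,[f_k])\iff\varphi(f_1(x),\dots,f_k(x))\text{ holds a.e.}\tag{8}$$

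Consequently, every Π⁰₂ sentence true in (M,𝒴), with parameters, is true in (K,𝒴).

**Step 5: elementarity and collection.** For each parameter-free formula φ(x̄) of complexity at most Σₙ₋₂ or Πₙ₋₂, let Y_φ ∈ 𝒴 be the set of tuples satisfying φ in M. We claim that φ also defines Y_φ in K. For φ ∈ Δ₀, this is a Π⁰₁ statement. For the induction step, transfer the Π⁰₂ statement

$$\forall\bar x\ \bigl(\langle\bar x\rangle\in Y_{\exists y\psi}\leftrightarrow\exists y\ \langle\bar x,y\rangle\in Y_\psi\bigr)$$

or its analogue for ∀.

Thus Σₙ₋₁ formulas translate into Σ⁰₁ formulas, and Πₙ formulas into Π⁰₂ formulas, in the same way in M and in K. So Πₙ sentences with parameters pass from M to K. By naming witnesses, Σₙ sentences do too. Hence K is a Σₙ-elementary extension of M, and in particular K ⊨ IΔ₀.

Suppose that K ⊨ ∀y≤a ∃z θ(u,y,z), where θ ∈ Πₙ₋₂ and u, a ∈ K. Apply Step 2 to the Δ⁰₀ translation of θ. The totality of P, the bound P(u,a) ≤ a, and (5) are all Π⁰₂, so they hold in K. A witness z for y = P(u,a) therefore bounds witnesses for all y ≤ a.

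So K ⊨ BΣₙ₋₁. **This proves Theorem 2.**

**Step 6: induction.** Suppose that M ⊨ IΣₙ, and use the second construction in Step 3. Let φ(j,u) be Σₙ₋₁, let [f] ∈ K, and let a ∈ M. Choose an elementary recursive function e(·) with

$$V_{e(j)}=\{x: f(x)\text{ is defined and }\varphi(j,f(x))\}.$$

Take m above every e(j) with j ≤ a. By (7) and (8),

$$\{j\le a:K\models\varphi(j,[f])\}=\{j\le a:\eta_m(e(j))=1\}.$$

This set is coded in M. Hence K ⊨ M-IΣₙ₋₁. ∎

### 6.3. Proofs of Theorems 3 and 4

**Lemma 6.1.** *Let M ⊨ BΣₙ + exp. If M has countable cofinality or satisfies IΣₙ, then (b) holds.*

*Proof.* Let T be an infinite Δₙ tree. Let E be the tree of strings that have extensions in T of all greater lengths. It is Πₙ-definable and nonempty.

Each σ ∈ E has an extension in E of any given length m ≥ |σ|. Otherwise, every extension of σ of length m would die out in T at some level. By BΣₙ these levels could be bounded, contradicting σ ∈ E.

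If M has countable cofinality, extend successively along a cofinal ω-sequence of lengths to get a branch. If M ⊨ IΣₙ, take the lexicographically least member of E of each length. By the previous paragraph, these strings form a branch. ∎

*Proof of Theorem 3.* An elementary chain of length κ shows that Θ has models of cofinality κ and cardinality λ. If Θ ⊬ BΣₙ, none of them is n-extendible.

If Θ ⊢ IΣₙ, or if κ = ω and Θ ⊢ BΣₙ, all of them are n-extendible by Lemma 6.1 and Theorem 2. In the remaining case, apply Theorem 1 to a model of Θ of cardinality λ. ∎

*Proof of Theorem 4.* If M ⊨ IΣₙ, then Lemma 6.1 and §6.2 give the required extension. Conversely, given K, take a countable elementary substructure (K₀,M₀) of the pair (K,M). Sun's characterization [17] gives M₀ ⊨ IΣₙ, and so M ⊨ IΣₙ. ∎

## 7. A consequence for second-order arithmetic

Simpson and Smith [16] showed that every countable model of BΣ₁ + exp expands to a model of WKL₀\*. Their countability hypothesis cannot be dropped either.

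**Corollary 7.1.**

1. Every completion of BΣ₁ + exp + ¬IΣ₁ has a model of cardinality ℵ₁ with no expansion to WKL₀\*.
2. Every completion of BΣ₂ + ¬IΣ₂ has a model of cardinality ℵ₁ with no expansion to RCA₀ + BΣ⁰₂ + COH, and hence none to the stronger theory RCA₀ + RT²₂.

*Proof.* Take the models from the proof of Theorem 1 for n = 1 and n = 2. Each has an infinite Δₙ tree without a branch, which gives part 1. For part 2, use Belanger's theorem [1]: over RCA₀ + BΣ⁰₂, the cohesiveness principle COH implies that every infinite Δ⁰₂ binary tree has a Δ⁰₂ branch. ∎

## References

1. D. R. Belanger, *Conservation theorems for the Cohesiveness Principle*, arXiv:2212.13011.
2. P. Clote, *A note on the MacDowell–Specker theorem*, Fund. Math. 127 (1987), 163–170; addendum, Fund. Math. 158 (1998), 301–302.
3. C. Cornaros and C. Dimitracopoulos, *On two problems concerning end extensions*, Arch. Math. Logic 47 (2008).
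4. C. Dimitracopoulos and V. Paschalis, *End extensions of models of fragments of PA*, Arch. Math. Logic 59 (2020), 817–833.
5. A. Enayat, *Models of set theory: extensions and dead-ends*, arXiv:2406.14790.
6. A. Enayat and T. L. Wong, *Unifying the model theory of first-order and second-order arithmetic via* WKL₀\*, Ann. Pure Appl. Logic 168 (2017).
7. M. Fiori-Carones, L. A. Kołodziejczyk, T. L. Wong and K. Yokoyama, *An isomorphism theorem for models of Weak König's Lemma without primitive recursion*, arXiv:2112.10876.
8. P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
9. M. Kaufmann, *A rather classless model*, Proc. Amer. Math. Soc. 62 (1977).
10. R. Kossak, *63 years of the MacDowell–Specker theorem*, arXiv:2208.03156.
11. R. MacDowell and E. Specker, *Modelle der Arithmetik*, in *Infinitistic Methods*, 1961.
12. J. B. Paris and L. A. S. Kirby, *Σₙ-collection schemas in arithmetic*, in *Logic Colloquium '77*, North-Holland, 1978.
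13. J. H. Schmerl, *Some highly saturated models of Peano arithmetic*, J. Symbolic Logic 67 (2002).
14. S. Shelah, *Models with second order properties II. Trees with no undefined branches*, Ann. Math. Logic 14 (1978).
15. S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
16. S. G. Simpson and R. L. Smith, *Factorization of polynomials and Σ⁰₁ induction*, Ann. Pure Appl. Logic 31 (1986).
17. M. Sun, *The Kaufmann–Clote question on end extensions of models of arithmetic and the weak regularity principle*, arXiv:2409.03527.
18. A. J. Wilkie and J. B. Paris, *On the existence of end extensions of models of bounded induction*, in *Logic, Methodology and Philosophy of Science VIII*, North-Holland, 1989, 143–161.
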